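\documentclass[11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\height}{ht}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
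\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fP}{\mathfrak P}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tt}{\widetilde T}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title{Determinacy Modulo an Ideal for Algebraic Group Actions\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a smooth affine algebraic group act on an affine space over an arbitrary field. We consider formal map germs into this space, up to the group and changes of source coordinates. Suppose that all orbits are separable, except possibly finitely many of defect one. We prove that if a germ is determined modulo an ideal $I$, then $I^C$ annihilates the quotient by its tangent image, where $C$ depends only on the action and the number of variables. This characterizes determinacy modulo powers of any ideal, for isolated and non-isolated singularities alike. It applies to the four matrix groups of Greuel--Pham, to conjugation, to quiver representations, and to congruence in characteristic different from two. In every positive characteristic, the criterion can fail for one orbit of defect two and for a one-parameter family of orbits of defect one. It also fails for symmetric matrices in characteristic two.
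\end{abstract}

\section{Introduction}\label{sec:intro}

A basic problem of singularity theory is to decide which perturbations of a germ can be removed by an equivalence. In characteristic zero, an argument of Mather \cite{Mather} shows that if all perturbations with coefficients in an ideal are removable, then they all lie in the tangent image of the germ. In positive characteristic this argument is unavailable, because the orbit maps on jet spaces may be inseparable \cite{GP18}.

For matrices of power series, Greuel--Pham \cite{GP18} considered coordinate changes, alone or combined with row operations, column operations, or both. They showed that a matrix whose tangent image has finite codimension is finitely determined. The converse is Conjecture~3.1.16 of \cite{GLS}. After special cases in \cite{GP19,PM}, Svoray \cite[Theorem~1.1]{Sv} proved it for all four groups over infinite fields. Over finite fields he proved it for the pure right and left--right groups, and for the one-sided groups in a range of dimensions. His transversality method also covers actions with a finite stratification whose tangent spaces are spanned by the Lie algebra. For general groups and filtrations, Boix--Greuel--Kerner \cite{BGK} have a converse under a stronger hypothesis: perturbations of each order must be removable by group elements of correspondingly high order. Kerner \cite{Kerner} has filtered criteria when the characteristic is large relative to the germ.

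We extend the criterion of \cite{Sv} in three directions. The group may be any algebraic group with separable orbits, the maximal ideal may be replaced by any ideal, and the conclusion holds with an exponent independent of the germ and the ideal. There is no restriction on the field.

Let $K$ be a field, let $s\ge1$, and put $R=K[[x_1,\ldots,x_s]]$ and $\m=\langle x_1,\ldots,x_s\rangle$. Let $H$ be a smooth affine $K$-group with Lie algebra $\h$, acting algebraically, not necessarily linearly, on $V=\A^d_K$. The group $\G=H(R)\rtimes\Aut_K(R)$ acts on $R^d=V(R)$. A germ $A\in R^d$ is \emph{determined modulo} an ideal $I\subseteq\m$ if $A+IR^d\subseteq\G A$. For $I=\m^{k+1}$ this is $k$-determinacy. The extended tangent image, the tangent module, and its annihilator are
\[
 \Tt_A=R\langle\h\cdot A\rangle+\sum_{i=1}^sR\,\partial_iA,
 \qquad T^1_A=R^d/\Tt_A,
 \qquad \fa_A=\Ann_RT^1_A,
\]
where $\partial_i=\partial/\partial x_i$. The \emph{defect} of the orbit of a point $v$ is
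\[
 \delta(v)=\dim(H\cdot v)-\dim(\h\cdot v)\ge0.
\]
It vanishes exactly when the orbit map is separable, that is, when the stabilizer is smooth. We call the action \emph{almost separable} if only finitely many orbits in $V(\overline K)$ have positive defect, and each of these has defect one. The separable orbits may have any number of moduli.

\begin{theorem}\label{thm:main}
Suppose that the action is almost separable. There is an integer $C$, depending only on the action and on $s$, such that the following hold for every $A\in R^d$ and every ideal $I\subseteq\m$.
\begin{enumerate}
\item If $A$ is determined modulo $I$, then $I^CT^1_A=0$; see Theorem~\ref{thm:uniform}.
\item The germ $A$ is determined modulo some power of $I$ if and only if some power of $I$ annihilates $T^1_A$. In particular, $A$ is finitely determined if and only if $\dim_KT^1_A<\infty$; see Corollary~\ref{cor:criterion}.
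\end{enumerate}
\end{theorem}

The new implication in (ii) is necessity. Sufficiency comes from Tougeron's implicit function theorem, which shows that $A$ is determined modulo $\m^2\fa_A^2$. Thus $\m^NT^1_A=0$ implies $(2N+1)$-determinacy, while by (i), $k$-determinacy implies $\m^{C(k+1)}T^1_A=0$. The order of determinacy and the Loewy length of $T^1_A$ therefore bound each other linearly. The qualitative statement for $I=\m$ and the four matrix groups is Conjecture~3.1.16 of \cite{GLS}, including the finite-field cases not covered in \cite{Sv}.

Without any hypothesis on the action, we can still locate the obstruction.

\begin{theorem}[Arbitrary actions]\label{thm:intro-arbitrary}
Let the action be arbitrary, and let $A$ be determined modulo $I$.
\begin{enumerate}
\item At each minimal prime of $T^1_A$ that does not contain $I$, the value of $A$ has an inseparable orbit; see Theorem~\ref{thm:necessity}.
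\item If $\Char K=0$, or if $\Char K=p$ and $[K:K^p]=\infty$, then $IT^1_A=0$; see Proposition~\ref{prop:mather}.
\end{enumerate}
\end{theorem}

Each restriction in these statements is needed.

\begin{theorem}[Sharpness]\label{thm:intro-sharp}
Let $\Char K=p>0$.
\begin{enumerate}
\item If $[K:K^p]<\infty$, then for every $s$ some linear action has a finitely determined germ with $\dim_KT^1_A=\infty$; see Proposition~\ref{prop:Ffinite}.
\item If $K$ is perfect, such germs occur for an action with a single orbit, of defect two, and for an action whose orbits form a one-parameter family of defect one; see Proposition~\ref{prop:plane}. For $p=2$ they occur for congruence of symmetric $2\times2$ matrices; see Proposition~\ref{prop:symmetric}.
\item Even for separable actions, $C$ cannot be bounded in terms of $p$, $s$, and $d$. The value $C=1$ already fails for contact equivalence of surfaces in characteristic two; see Propositions~\ref{prop:plane} and~\ref{prop:surface}.
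\end{enumerate}
\end{theorem}

We do not determine the best value of $C$ for a given action. Nor do we claim that the criterion fails for every action that is not almost separable.

The proof of Theorem~\ref{thm:main} has two parts. The first is a height count in $K[[x,x']]$, a second copy of the variables being used to record the unknown coordinate change. The general position it requires is supplied by $p$-th powers of a single element of $I$. This gives $I^\lambda T^1_A=0$ with no control on $\lambda$. The second part shows that the least exponent valid for all perturbations of $A$ is bounded by a constant multiple of $1+\log\lambda$, and hence by a constant.

\medskip
\textbf{Organization.} Section~\ref{sec:tangent} introduces unstable jets and collects the facts that hold for every action. Section~\ref{sec:necessity} proves the qualitative criterion, and Section~\ref{sec:uniform} proves the uniform bound. The counterexamples are in Section~\ref{sec:sharp}. Section~\ref{sec:applications} gives applications to matrices and hypersurfaces.

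\section{Tangent modules and unstable jets}\label{sec:tangent}

In this section the action is arbitrary. We express $T^1_A$ through the first jet of $A$, recall the sufficient criterion, and bound the dimension of the set of unstable jets over one orbit.

Fix a basis $\xi_1,\ldots,\xi_h$ of $\h$, and write $\xi(v)=\xi\cdot v$ for the vector field on $V$ induced by $\xi\in\h$. Put $r=d(s+1)$ and $J=\A^r_K$. We write points of $J$ as $y=(y_0,\ldots,y_s)$ with $y_i\in\A^d$, and set
\[
 \Theta(y)=\bigl(\xi_1(y_0)\mid\cdots\mid\xi_h(y_0)\mid y_1\mid\cdots\mid y_s\bigr).
\]
Let $\F\subseteq K[y]$ be the ideal of $d\times d$ minors of this matrix. Its zero set $\Sigma\subseteq J$ is the set of \emph{unstable jets}. For $A\in R^d$ put $j^1A=(A,\partial_1A,\ldots,\partial_sA)$. Then $T^1_A=\coker\Theta(j^1A)$, so the ideal $\F(j^1A)\subseteq R$ annihilates $T^1_A$. For a prime $\q$ we denote by $A(\q)$ and $j^1A(\q)$ the values in the residue field $\kappa(\q)$. Thus
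\begin{equation}\label{eq:support}
 \q\in\Supp T^1_A\iff j^1A(\q)\in\Sigma.
\end{equation}

Let $g\in H(R)$ and $A\in R^d$, and let $D\in\GL_d(R)$ be the derivative of $v\mapsto g\cdot v$ at $A$. Let $\partial$ be a derivation of $R$ vanishing on a subfield of $K$ over which $H$ and the action are defined. The chain rule gives
\begin{equation}\label{eq:chain}
 D\,\xi(A)=(\Ad_g\xi)(g\cdot A),\qquad
 \partial(g\cdot A)=D\,\partial A+\eta(g\cdot A),
\end{equation}
where $\eta=(\partial g)g^{-1}\in\h\otimes_KR$.

\begin{lemma}\label{lem:invariance}
If $B=g\cdot\varphi(A)$ with $g\in H(R)$ and $\varphi\in\Aut_K(R)$, then there is a $\varphi$-semilinear isomorphism $T^1_A\to T^1_B$.
\end{lemma}

\begin{proof}
The Jacobian matrix of $\varphi$ is invertible, so $\Tt_{\varphi(A)}=\varphi(\Tt_A)$. By \eqref{eq:chain}, $\Tt_{g\cdot A}=D\Tt_A$.
\end{proof}

The next result is a form of Tougeron's implicit function theorem \cite{Tougeron}; compare \cite{GP18,BGK,Kerner}. We include the proof because the action need not be linear.

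\begin{proposition}\label{prop:sufficiency}
Every $A\in R^d$ is determined modulo $\m^2\fa_A^2$.
\end{proposition}

\begin{proof}
Choose formal coordinates $w'$ at the identity of $H$, dual to the $\xi_i$, and let $g(w')$ be the corresponding point. With $w=(w',w'')$ and $\Theta=\Theta(j^1A)$ we have
\[
 g(w')\cdot A(x+w'')=A+\Theta w+Q(w),\qquad Q\in\langle w\rangle^2R[[w]]^d.
\]
Let $\alpha_1,\ldots,\alpha_k$ generate $\fa_A$, and choose matrices $N_j$ with $\Theta N_j=\alpha_j\cdot\mathrm{id}$. Substitute $w=\sum_i\alpha_iw_i$, where the $w_i$ are new vectors of unknowns. Then $Q(w)=\sum_{i,j}\alpha_i\alpha_jQ_{ij}$, with each $Q_{ij}$ of order at least two in $w_1,\ldots,w_k$. Given $E=\sum_{i,j}\alpha_i\alpha_jE_{ij}$ with $E_{ij}\in\m^2R^d$, the system
\[
 w_i=\sum_jN_j\bigl(E_{ij}-Q_{ij}(w_1,\ldots,w_k)\bigr)
\]
has a solution with entries in $\m^2$, by $\m$-adic contraction. For this solution $\Theta w+Q(w)=E$, and $x\mapsto x+w''$ is an automorphism.
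\end{proof}

Over some fields the converse holds with exponent one. In characteristic zero the argument is Mather's; see also \cite{BK}.

\begin{proposition}\label{prop:mather}
Suppose that $\Char K=0$, or that $\Char K=p$ and $[K:K^p]=\infty$. If $A$ is determined modulo $I$, then $IT^1_A=0$.
\end{proposition}

\begin{proof}
Fix $E\in IR^d$ and $\ell\ge1$, and put $B_t=A+tE$. By the Krull intersection theorem it suffices to show that $E\in\Tt_A+\m^\ell R^d$.

Let $\Char K=0$. Modulo $\m^\ell$, all $K$-points of the line $B_t$ lie in the orbit of $A$ under an algebraic jet group. The orbit is locally closed and $K$ is infinite, so $E$ is tangent to the orbit. The orbit map is separable, which gives the claim.

Let $[K:K^p]=\infty$. Choose a finitely generated subfield $K_0$ over which $H$, the action, and the classes of $A$ and $E$ modulo $\m^\ell$ are defined. Since $K^pK_0$ is finite over $K^p$, there are $a\in K$ and a $K_0$-derivation $\partial$ of $K$ with $\partial a=1$. Extend $\partial$ to $R$ coefficientwise. For $t\in a+K^p$ we have $\partial B_t\equiv E\pmod{\m^\ell}$. Write $B_t=g\cdot\varphi(A)$. Then
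\[
 \partial(\varphi(A))=\varphi(\partial A)+\sum_i\partial(\varphi(x_i))\,\varphi(\partial_iA)
 \in\m^\ell R^d+\Tt_{\varphi(A)},
\]
and \eqref{eq:chain} gives $E\in\Tt_{B_t}+\m^\ell R^d$.

Modulo $\m^\ell$, the $K$-linear map $\Theta(j^1B_t)$ has a matrix whose entries are polynomials in $t$. By Lemma~\ref{lem:invariance}, its rank $\rho$ is the same for all $t\in K$. After adjoining the column $E$, the rank is at most $\rho$ for infinitely many $t$, hence for all $t$. Taking $t=0$ proves the claim.
\end{proof}

\begin{definition}\label{def:admissible}
Let $L$ be an extension field of $K$. A point $v\in V(L)$ is \emph{admissible} if $\delta(v)=0$, or if $\delta(v)=1$ and the orbit of $v$ in $V(\overline L)$ contains a point algebraic over $K$.
\end{definition}

Admissibility is preserved by $H(L)$ and by $K$-isomorphisms of fields. For an almost separable action every point is admissible. Indeed, the locus $\{\delta>0\}\subseteq V_{\overline K}$ is constructible and its closed points form finitely many orbits, so it is the union of those orbits.

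For $v\in V(L)$, let $\Sigma_v\subseteq J_L$ be the constructible set of unstable jets $y$ for which $y_0$ lies in the orbit of $v$.

\begin{lemma}\label{lem:codim}
The set $\Sigma_v$ has codimension at least $s+1-\delta(v)$ in $J_L$.
\end{lemma}

\begin{proof}
We may assume that $L$ is algebraically closed. The number $a=\dim(\h\cdot v)$ is constant on the orbit, and the orbit has codimension $d-a-\delta(v)$. For $y_0$ in the orbit, $y$ is unstable exactly when $y_1,\ldots,y_s$ fail to span the $(d-a)$-dimensional space $L^d/\h\cdot y_0$. If $a=d$, this never happens. Otherwise it is a condition of codimension $\max\{0,s-(d-a)+1\}$. Add the two codimensions.
\end{proof}

\section{Frobenius general position and necessity}\label{sec:necessity}

In this section we prove Theorem~\ref{thm:intro-arbitrary}(i) and Theorem~\ref{thm:main}(ii). We first put the jet of a germ in general position with respect to closed sets that may depend on auxiliary formal variables.

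Let $S=K[[x,x']]$, where $x'=(x'_1,\ldots,x'_s)$. We regard $R$ as a subring of $S$ through the variables $x$. The codimension of a closed subset of a regular scheme is the least dimension of the ambient local ring at one of its points. It does not decrease under flat pullback.

\begin{lemma}\label{lem:general-position}
Let $\Char K=p>0$, $0\ne f\in\m$, $N\ge1$, and $A\in R^d$. Let $X_1,\ldots,X_k$ be closed subsets of $J_S=\Spec S[y]$. There is $B\in A+f^NR^d$ such that, for every $i$ and every prime $\fP\not\ni f$ of $S$,
\[
 j^1B(\fP)\in X_i\quad\Longrightarrow\quad\height\fP\ge\codim X_i.
\]
\end{lemma}

\begin{proof}
We take $B=A+u_0+\sum_ix_iu_i$, where every entry of $u=(u_0,\ldots,u_s)\in R^r$ has the form $f^{pl}$ with $l\ge N$. These entries have zero derivatives, so
\[
 j^1B=j^1A+\Bigl(u_0+\sum_ix_iu_i,\ u_1,\ldots,u_s\Bigr).
\]
As a function of $u$, the right side is an automorphism of $J_S$ over $S$. Put $U=\Spec S_f$. It therefore suffices to prove the following claim. Given finitely many closed subsets of $\A^r_U$, there is a section $(f^{pl_1},\ldots,f^{pl_r})$, with all $l_j\ge N$, under which none of their codimensions decreases.

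Let $T$ be the last coordinate of $\A^r_U$. Let $\eta$ be a generic point of one of the closed subsets, lying over $\fP\in U$. The image of $f$ in the local domain $S/\fP$ is a nonzero nonunit, so its powers are distinct. Hence $T-f^{pl}$ vanishes at $\eta$ for at most one $l$. Choose $l_r\ge N$ such that $T-f^{pl_r}$ vanishes at none of these finitely many points $\eta$. A subset of codimension $c$ then meets the hyperplane $T=f^{pl_r}$ in codimension at least $c+1$ in $\A^r_U$, hence at least $c$ in the hyperplane. The hyperplane is $\A^{r-1}_U$, and the claim follows by induction on $r$.
\end{proof}

\begin{remark}
The use of $p$-th powers to vary a function and its derivatives independently is due to Poonen \cite{Poonen}. Perturbations with zero differential also appear as the Frobenius gauges of \cite{Sv}. Lemma~\ref{lem:general-position} asks only for heights, so no sieve is needed.
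\end{remark}

\begin{theorem}\label{thm:necessity}
Let the action be arbitrary, and let $A$ be determined modulo $I$. If $\q$ is a minimal prime of $T^1_A$ and $A(\q)$ is admissible, then $I\subseteq\q$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:mather} we may assume that $\Char K=p>0$. Fix $0\ne f\in I$. Let $\q_1,\ldots,\q_k$ be the minimal primes of $T^1_A$ at which the value of $A$ is admissible. Let $\lambda$ bound the lengths of the modules $(T^1_A)_{\q_i}$. We must show that $f\in\q_i$ for all $i$.

We first attach a closed set $X_i\subseteq J_S$ to each $\q_i$. Put $v_i=A(\q_i)$. Suppose that $\delta(v_i)=0$. Regard $J_{\kappa(\q_i)}$ as the fiber of $J_R\to\Spec R$ over $\q_i$. By Lemma~\ref{lem:codim}, the closure of $\Sigma_{v_i}$ in $J_R$ has codimension at least $\height\q_i+s+1$. Let $X_i$ be its inverse image under the flat map $J_S\to J_R$ induced by $R\to S$, $x\mapsto x'$. Then
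\begin{equation}\label{eq:Xi}
 \codim X_i\ge\height\q_i+s+1.
\end{equation}
Suppose instead that $\delta(v_i)=1$. Choose $v_i^0\in V(\overline K)$ in the orbit of $v_i$. Let $X_i$ be the inverse image in $J_S$ of the closure of the image of $\Sigma_{v_i^0}$ in $J$. By Lemma~\ref{lem:codim}, $\codim X_i\ge s$.

Choose $B\in A+f^{\lambda+2}R^d$ as in Lemma~\ref{lem:general-position}. By determinacy, $B=g\cdot\varphi(A)$. The primes $\q'_i=\varphi(\q_i)$ are minimal primes of $T^1_B$, so $j^1B(\q_i')$ is unstable. Under the isomorphism $\kappa(\q_i)\cong\kappa(\q_i')$ induced by $\varphi$, the point $B(\q'_i)$ lies in the orbit of $v_i$. Thus, under this isomorphism,
\begin{equation}\label{eq:in-orbit}
 j^1B(\q'_i)\in\Sigma_{v_i}.
\end{equation}

We claim that $f\in\q'_i$. Suppose not. If $\delta(v_i)=0$, let $\fP$ be the kernel of the surjection
\[
 S\longrightarrow R/\q'_i,\qquad x\longmapsto x,\quad x'\longmapsto\varphi(x).
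\]
Then $f\notin\fP$, and $\height\fP=2s-\dim R/\q_i'=s+\height\q_i$. On the copy $K[[x']]$ of $R$, this surjection induces exactly the isomorphism used in \eqref{eq:in-orbit}. Hence $j^1B(\fP)\in X_i$. This contradicts \eqref{eq:Xi} and the choice of $B$. If $\delta(v_i)=1$, take $\fP=\q'_iS$, a prime of the same height as $\q'_i$. Again $f\notin\fP$ and $j^1B(\fP)\in X_i$, so $\height\q'_i\ge s$. Then $\q_i'=\m$, which contains $f$. The claim follows.

It remains to return from $B$ to $A$. The matrices $\Theta(j^1A)$ and $\Theta(j^1B)$ are congruent modulo $f^{\lambda+1}$. For $\q'=\q_i'$, the claim therefore gives
\[
 \bigl(T^1_A/\q'^{\,\lambda+1}T^1_A\bigr)_{\q'}\cong\bigl(T^1_B/\q'^{\,\lambda+1}T^1_B\bigr)_{\q'}.
\]
The right side is nonzero and has length at most $\lambda$. So two consecutive terms of the chain $\q'^{\,j}(T^1_A)_{\q'}$, $0\le j\le\lambda+1$, coincide. By Nakayama's lemma, $(T^1_A)_{\q'}$ has finite nonzero length, so $\q'$ is a minimal prime of $T^1_A$. Moreover $A(\q')=B(\q')$ is admissible. The $k$ distinct primes $\q'_i$ thus belong to the set $\{\q_1,\ldots,\q_k\}$, and so they exhaust it. Each of them contains $f$.
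\end{proof}

\begin{corollary}\label{cor:criterion}
For an almost separable action, $A$ is determined modulo some power of $I$ if and only if $I\subseteq\sqrt{\fa_A}$.
\end{corollary}

\begin{proof}
Every point is admissible, so Theorem~\ref{thm:necessity}, applied to a power of $I$, gives necessity. Conversely, if $I^\lambda\subseteq\fa_A$, then $A$ is determined modulo $I^{2\lambda+2}$ by Proposition~\ref{prop:sufficiency}.
\end{proof}

\section{Interpolation and a uniform exponent}\label{sec:uniform}

We now make the exponent independent of $A$ and $I$. The plan is to bound from below the distance from $j^1A$ to $\Sigma$. If this distance were very small, a small perturbation would make the jet unstable. This idea goes back to the converse of the Kuiper--Kuo theorem by Bochnak--\L ojasiewicz \cite{BL}. The perturbation has coefficients in a valued extension field, where determinacy gives no direct information. We reach it by interpolation from perturbations defined over $K$.

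All absolute values below are non-archimedean, and $\|\cdot\|$ is the maximum norm. The first lemma is a version of the \L ojasiewicz inequality of Ji--Koll\'ar--Shiffman \cite{JKS}. We give the short proof, since we need a form that is uniform in the valued field.

\begin{lemma}\label{lem:loj}
There is an integer $\nu\ge1$, depending only on $\F$, with the following property. Let $\Omega\supseteq K$ be algebraically closed, with an absolute value that is trivial on $K$. Let $y\in\Omega^r$ and $0<\rho\le1$, and suppose that $\|y-w\|\ge\rho$ for all $w\in\Sigma(\Omega)$. Then $|F(y)|\ge\rho^\nu$ for some $F\in\F$.
\end{lemma}

\begin{proof}
The absolute value is trivial on $\overline K\subseteq\Omega$, so we may assume that $K$ is algebraically closed. We may also assume that $\F$ is prime, since a proper ideal contains a product of primes that contain it. Choose a linear projection $\pi$ over $K$ that is finite and surjective from $\Sigma$ onto an affine space, and let $\nu$ be its degree.

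Let $w_1,\ldots,w_l$ be the points of $\Sigma(\Omega)$ over $\pi(y)$. As $K$ is infinite, some linear form $\phi$ over $K$ satisfies $|\phi(y-w_i)|=\|y-w_i\|$ for all $i$. Let $G(\pi,T)$ be the minimal polynomial of $\phi|_\Sigma$ over the field $K(\pi)$. It is monic of degree at most $\nu$, and its coefficients are polynomials in $\pi$. Thus $F=G(\pi,\phi)$ lies in $\F$. The map $(\pi,\phi)$ from $\Sigma$ to $\{G=0\}$ is finite and dominant, hence surjective. So every root of $G(\pi(y),T)$ is one of the $\phi(w_i)$. Therefore $F(y)$ is a product of at most $\nu$ factors $\phi(y-w_i)$, each of absolute value at least $\rho$.
\end{proof}

A \emph{valued point} of $R$ is an algebraically closed field $\Omega\supseteq R$ with an absolute value that is at most $1$ on $R$ and less than $1$ on $\m$. We write $\cO_\Omega$ for its valuation ring. For an ideal $I$ we put $|I|=\max_{f\in I}|f|$.

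\begin{lemma}\label{lem:distance-to-ideal}
Let $0\ne I\subseteq\m$ and let $D\ge1$ be an integer. Suppose that $\|j^1A-w\|\ge|I|^D$ for every valued point $\Omega$ and every $w\in\Sigma(\Omega)$. Then $I^{s\nu D}T^1_A=0$.
\end{lemma}

\begin{proof}
Put $\mathfrak f=\F(j^1A)$. By Lemma~\ref{lem:loj}, $|\mathfrak f|\ge|I|^{\nu D}$ at every valued point. Integral dependence over an ideal of $R$ can be tested on the discrete valuation rings of its fraction field that dominate $R$ \cite[\S6.8]{HS}. Hence $I^{\nu D}\subseteq\overline{\mathfrak f}$. The Brian\c con--Skoda theorem of Lipman--Sathaye \cite{LS} gives $\overline{\mathfrak f^s}\subseteq\mathfrak f$ for every ideal of a regular local ring of dimension $s$. Thus $I^{s\nu D}\subseteq\mathfrak f\subseteq\fa_A$.
\end{proof}

The next estimate is of the kind studied by Amice \cite{Amice}. We give $K(z)$ a $z$-adic absolute value.

\begin{lemma}\label{lem:interpolation}
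Let $P\in K(z)[t_1,\ldots,t_r]$ have degree at most $\Delta$, and suppose that $|P(u)|\le1$ for all $u\in K[z]^r$. Suppose that $2^e>\Delta$, or that $K$ is infinite and $e=0$. Then all coefficients of $P(z^et)$ have absolute value at most $1$.
\end{lemma}

\begin{proof}
Let $Z\subseteq K[z]$ be a finite set with more than $\Delta$ elements. For $a\in Z$ put $L_a(T)=\prod_{b\in Z\setminus\{a\}}(T-b)/(a-b)$. Then $P=\sum_{a\in Z^r}P(a)\prod_iL_{a_i}(t_i)$. It suffices to choose $Z$ so that every $L_a(z^eT)$ has Gauss norm at most $1$.

If $K$ is infinite and $e=0$, take $Z\subseteq K$. Otherwise let $Z$ consist of the $2^e$ sums $\sum_{i<e}c_iz^i$ with $c_i\in\{0,1\}$. For $a\in Z$ and $0\le i<e$, exactly $2^{e-1-i}$ elements $b\in Z$ satisfy $|a-b|=|z|^i$. Hence $\prod_{b\ne a}|a-b|=\prod_{b\ne0}|b|$. The Gauss norm of $z^eT-b$ is $|b|$ if $b\ne0$, and it is $|z|^e\le|a|$ if $b=0\ne a$. So the numerator of $L_a(z^eT)$ has Gauss norm at most $\prod_{b\ne0}|b|$.
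\end{proof}

Let $\Char K=p>0$. Let $\theta\ge1$ bound the degrees of the entries of $\Theta$, and put $c=p\bigl(1+2s+\log_2(\theta d)\bigr)$. For $\lambda\ge1$ set
\[
 D(\lambda)=\begin{cases}
 2,&K\text{ infinite},\\
 2+\lceil c(1+\log_2\lambda)\rceil,&K\text{ finite}.
 \end{cases}
\]

\begin{proposition}\label{prop:distance}
Let $A$ be determined modulo $I\ne0$, and suppose that $I^\lambda T^1_B=0$ for all $B\in A+IR^d$. Then $\|j^1A-w\|\ge|I|^{D(\lambda)}$ for every valued point $\Omega$ and every $w\in\Sigma(\Omega)$.
\end{proposition}

\begin{proof}
Choose $f\in I$ with $|f|=|I|$, and number the variables so that $|x_1|=|\m|$. Write $|f|=|x_1|^\gamma$ with $\gamma\ge1$, and put
\[
 z=x_1^p,\qquad\ell=\lfloor\lambda\gamma\rfloor+1,\qquad\Delta=\theta d\ell^s.
\]
Let $e=0$ if $K$ is infinite. Otherwise let $e$ be the least integer with $2^e>\Delta$. In the second case, since $\ell\le2\lambda\gamma$ and $\log_2(2\gamma)\le2\gamma$,
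\[
 e\le1+\log_2(\theta d)+s\log_2\lambda+2s\gamma\le\frac{\gamma c}{p}(1+\log_2\lambda).
\]
In both cases $|f|^2|z|^e\ge|I|^{D(\lambda)}$. Suppose, for a contradiction, that some $w\in\Sigma(\Omega)$ satisfies $\|w-j^1A\|<|f|^2|z|^e$.

We first place $w$ in a family of jets. Let $t=(t_0,\ldots,t_s)$ consist of $s+1$ vectors of $d$ indeterminates. Put $L(t)=t_0+\sum_ix_it_i$ and
\[
 Y(t)=j^1A+\bigl(fL(t),\ ft_1+L(t)\partial_1f,\ \ldots,\ ft_s+L(t)\partial_sf\bigr)\in R[t]^r.
\]
Elements of $K[z]$ have zero derivatives, so
\begin{equation}\label{eq:rational-members}
 Y(u)=j^1\bigl(A+fL(u)\bigr)\qquad\text{for all }u\in K[z]^r.
\end{equation}
The equation $Y(\tau)=w$ has a solution $\tau\in\Omega^r$ with $\|\tau\|<|z|^e$. Indeed, its first component prescribes $L(\tau)$, of norm less than $|f||z|^e$. The other components then prescribe $\tau_1,\ldots,\tau_s$, of norm less than $|z|^e$. Finally $\tau_0=L(\tau)-\sum_ix_i\tau_i$.

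Next let $M$ be the cokernel of $\Theta(Y(t))$ over $(R/\m^\ell)[t]$, and let $M'=M/f^\lambda M$. Regard them as modules over $K[z][t]$. Both are generated by the at most $d\ell^s$ monomial vectors of degree less than $\ell$. On these generators they have finite presentations with entries of degree at most $\theta$ in $t$. The maximal minors of these presentations, which generate the Fitting ideals, therefore have degree at most $\Delta$ in $t$.

Specialize $t$ to $u\in K[z]^r$, and put $B=A+fL(u)$. By \eqref{eq:rational-members} and the hypothesis on $\lambda$, both $M$ and $M'$ become $T^1_B/\m^\ell T^1_B$. As $B$ is equivalent to $A$, the dimension $N$ of this space does not depend on $u$. Its Fitting ideal over $K[z]$ is $\langle z^N\rangle$. Hence every maximal minor $P$ of either presentation satisfies $|P(u)|\le|z|^N$ for all $u$. Moreover, each presentation has a maximal minor with $|P(0)|=|z|^N$. Lemma~\ref{lem:interpolation}, applied to $P/z^N$, gives
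\[
 |P(\tau)-P(0)|<|z|^N
\]
for all of these minors.

Now extend scalars along $K[z][t]\to\cO_\Omega$, $t\mapsto\tau$. By the last inequality, the resulting modules $M_\tau$ and $M'_\tau$ both have Fitting ideal $z^N\cO_\Omega$. Their modules of relations are finitely generated submodules of a free module over a valuation ring, so they are free. They have full rank, one contains the other, and their determinants agree up to a unit. They are therefore equal. Thus $f^\lambda M_\tau=0$, where $f$ acts through the $R$-module structure of $M$.

The homomorphism $R[t]\to\cO_\Omega$, $t\mapsto\tau$, induces an $R$-linear surjection
\[
 M_\tau\longrightarrow M\otimes_{R[t]}\cO_\Omega=\coker\Theta(w)\otimes_{\cO_\Omega}\cO_\Omega/x_1^\ell\cO_\Omega.
\]
Since $w\in\Sigma(\Omega)$, some row vector of norm one annihilates $\Theta(w)$. So $\coker\Theta(w)$ surjects onto $\cO_\Omega$. It follows that $f^\lambda\in x_1^\ell\cO_\Omega$, that is, $\lambda\gamma\ge\ell$. This contradicts the choice of $\ell$.
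\end{proof}

\begin{theorem}\label{thm:uniform}
For an almost separable action there is an integer $C$, depending only on the action and on $s$, such that $I^CT^1_A=0$ whenever $A$ is determined modulo $I$. If $K$ is infinite, one may take $C=2s\nu$, with $\nu$ as in Lemma~\ref{lem:loj}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:mather} we may assume that $\Char K=p>0$. Assume also that $I\ne0$. Every $B\in A+IR^d$ is again determined modulo $I$, because $B+IR^d=A+IR^d\subseteq\G A=\G B$. By Corollary~\ref{cor:criterion}, $I\subseteq\sqrt{\fa_B}$. The rings $R/\fa_B$ are all isomorphic, so their nilradicals have the same index of nilpotence. Hence there is a least $\lambda\ge1$ such that $I^\lambda T^1_B=0$ for all $B\in A+IR^d$.

Apply Proposition~\ref{prop:distance} and Lemma~\ref{lem:distance-to-ideal} to each of these germs $B$. By minimality,
\[
 \lambda\le s\nu D(\lambda).
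\]
If $K$ is infinite, this says $\lambda\le2s\nu$. If $K$ is finite, it gives $\lambda\le s\nu(3+c+c\log_2\lambda)$, which bounds $\lambda$ in terms of $s$, $\nu$, and $c$.
\end{proof}

\section{Inseparable orbits and sharpness}\label{sec:sharp}

This section proves Theorem~\ref{thm:intro-sharp}. Throughout, $\Char K=p>0$. The counterexamples to the criterion rest on the fact that finitely many $p$-th power directions can span $R$, although each of them has zero derivative.

\begin{proposition}\label{prop:Ffinite}
Suppose that $[K:K^p]<\infty$. For every $s$ there is a linear action with a finitely determined germ $A$ such that $T^1_A$ has positive rank.
\end{proposition}

\begin{proof}
The ring $R$ is finite over its subring $R^p$ of $p$-th powers. Choose generators $a_1,\ldots,a_d$ of $\m$ as an $R^p$-module, with $d>s$, and put $A=(a_1,\ldots,a_d)^{\mathsf T}$. Let $\GL_d$ act by $U\cdot v=U^{[p]}v$, where $U^{[p]}$ is the entrywise $p$-th power. Every element of the $\m$-primary ideal $I=\langle x_1^p,\ldots,x_s^p\rangle\m$ has the form $\sum_iu_i^pa_i$ with $u_i\in\m$. So every $B\in A+IR^d$ equals $(1+U)^{[p]}A$ for some matrix $U$ with entries in $\m$. Thus $A$ is determined modulo $I$. The Lie algebra acts trivially, so $T^1_A$ has rank at least $d-s$.
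\end{proof}

\begin{proposition}\label{prop:plane}
Let $K$ be perfect, $R=K[[x]]$, $V=\A^2$, and $A=(x,0)$. Then $A$ is $1$-determined for each of the following:
\begin{enumerate}
\item an action whose orbits form a one-parameter family of defect one, with $T^1_A\cong R$;
\item a transitive action of defect two, with $T^1_A\cong R$;
\item for each $N\ge1$, an action with separable orbits and $T^1_A\cong R/\langle x^N\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
A germ congruent to $A$ modulo $x^2$ becomes $(x,g)$ with $g\in\m^2$ after a coordinate change. Since $K$ is perfect, $R=\bigoplus_{i=0}^{p-1}R^px^i$ and $\m=\bigoplus_{i=1}^{p}R^px^i$.

For (ii), take the group of transformations $(u,v)\mapsto(u+b,\,v+\sum_{i<p}t_iu^i)$, which is defined over $\mathbb F_p$. Let it act through its Frobenius endomorphism, that is, by
\[
 (u,v)\longmapsto\Bigl(u+b^p,\ v+\sum_{i=0}^{p-1}t_i^pu^i\Bigr).
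\]
For (i), take the subgroup $b=0$, whose orbits are the vertical lines. In both cases the Lie algebra acts trivially, and $g$ can be removed.

For (iii), let $\mathbb G_a^{p+1}$ act by $(u,v)\mapsto(u,\,v+t_0u^N+\sum_{i=1}^pt_i^pu^i)$. Points with $u=0$ are fixed. The other orbits are vertical lines, whose tangent spaces are spanned by the $t_0$-direction. So all orbits are separable. Again $g$ can be removed, while $\Tt_A=R\oplus x^NR$.
\end{proof}

In (iii), Theorem~\ref{thm:main}(i) with $I=\m^2$ forces $C\ge N/2$. We next show that the criterion fails for a classical action.

\begin{proposition}\label{prop:symmetric}
Let $K$ be perfect of characteristic two and $R=K[[x]]$. Let $\GL_2$ act on symmetric $2\times2$ matrices by congruence. Then $A=\diag(x,x^2)$ is $2$-determined, but $\dim_KT^1_A=\infty$.
\end{proposition}

\begin{proof}
The matrices $X^{\mathsf T}A+AX$ have zero diagonal, and $\partial A/\partial x=\diag(1,0)$. So the lower right entry defines a surjection $T^1_A\to R$.

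Let $B\equiv A\pmod{x^3}$. Clearing the off-diagonal entries shows that $B$ is congruent to $\diag(b_1,b_2)$, with $b_i$ of order $i$. Take $b_2/b_1$ as a new coordinate. Then $B$ is equivalent to $aA$ for some unit $a$. Write $a=u^2+xv^2$ and put
\[
 U=\begin{pmatrix}u&xv\\ v&u\end{pmatrix}.
\]
Then $\det U=a$ and $U^{\mathsf T}AU=aA$.
\end{proof}

Finally, the inclusion $IR^d\subseteq\Tt_A$ of Proposition~\ref{prop:mather} can fail for contact equivalence of hypersurfaces.

\begin{proposition}\label{prop:surface}
Let $K$ be algebraically closed of characteristic two, and let $e\ge4$. The germ $f=z^2+xy^ez+x^2y+y^{2e}\in K[[x,y,z]]$ is contact $(2e+2)$-determined, but $\m^{3e-1}\not\subseteq\langle f\rangle+\Jac(f)$.
\end{proposition}

\begin{proof}
The partial derivatives are $y^ez$, $x^2+exy^{e-1}z$, and $xy^e$. So the Tjurina algebra has finite length. Its quotient by $x$ is $K[[y,z]]/\langle z^2+y^{2e},y^ez\rangle$, in which $y^{3e-1}\ne0$.

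By Proposition~\ref{prop:sufficiency}, $f$ is finitely determined. It therefore suffices to show, for $N\ge2e+3$ and $g\in\m^N$, that $f+g$ is contact equivalent to an element of $f+\m^{N+1}$.

The form $Q=z^2+xy^ez+x^2y$ is the norm form of $K[[y]][w]$ over $K[[y]]$, where $w^2+y^ew+y=0$. As the residue field is algebraically closed, every unit of $K[[y]]$ is a norm \cite[Chapter~V]{Serre}. Write $y^{2e}+g(0,y,0)=u(y)y^{2e}$. Some invertible $K[[y]]$-linear substitution in $x,z$ multiplies $Q$ by $u$. Applying it and dividing by $u$, we may assume that $g\in\langle x,z\rangle\cap\m^N$.

Each monomial of degree $N$ in $\langle x,z\rangle$ is divisible by $y^ez$, $xy^e$, $x^2$, or $z^2$. Hence
\[
 g\equiv\alpha y^ez+\beta xy^e+\gamma x^2+\omega z^2\pmod{\m^{N+1}},
\]
with $\alpha,\beta\in\m^{N-e-1}$ and $\gamma,\omega\in\m^{N-2}$. Substitute $(x+\alpha,y+\gamma,z+\beta)$ for $(x,y,z)$ and multiply by $1+\omega$. This cancels the four displayed terms. All other new terms lie in $\m^{N+1}$; for $\beta^2$ this follows from $2N-2e-2\ge N+1$.
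\end{proof}

\section{Applications to matrices and hypersurfaces}\label{sec:applications}

We close by checking the hypothesis of Theorem~\ref{thm:main} for the usual actions and recording some consequences. The field $K$ is again arbitrary.

\begin{proposition}\label{prop:examples}
All orbits of the following actions are separable:
\begin{enumerate}
\item the trivial group, $\GL_m$, $\GL_n$, and $\GL_m\times\GL_n$ on $m\times n$ matrices;
\item simultaneous conjugation of square matrices and, more generally, change of basis on the representations of a finite quiver with fixed dimension vector;
\item if $\Char K\ne2$, congruence on tuples of arbitrary, symmetric, or skew-symmetric matrices;
\item the reduction modulo $p$ of a fixed action of a smooth affine group scheme on $\A^d_{\mathbb Z}$, for all sufficiently large $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i) and (ii), each stabilizer is an open subscheme of an affine space. For example, the equation $UvW^{-1}=v$ is the linear equation $Uv=vW$.

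In (iii), the Lie algebra of the stabilizer of a tuple $(v_i)$ consists of the matrices $X$ with $X^{\mathsf T}v_i+v_iX=0$ for all $i$. The Cayley transform $X\mapsto(1+X)(1-X)^{-1}$ maps a neighborhood of zero in this space injectively into the stabilizer. So the stabilizer has the dimension of its Lie algebra, and it is smooth.

In (iv), the locus of positive defect is constructible in $\A^d_{\mathbb Z}$ and misses the generic fiber. It therefore lies over finitely many primes.
\end{proof}

Case (i) gives the four groups of \cite{GP18,GLS,Sv}. For each of them, and over every field, a matrix is thus determined modulo a power of $I$ exactly when a power of $I$ annihilates $T^1_A$. For $I=\m$ one may equally use the ordinary tangent image, since it has codimension at most $s$ in $\Tt_A$.

\begin{corollary}\label{cor:hypersurface}
Let $f\in R$ and $I\subseteq\m$. If $f$ is right determined modulo $I$, then $I^C\subseteq\Jac(f)$. If $f$ is contact determined modulo $I$, then $I^C\subseteq\langle f\rangle+\Jac(f)$. Here $C$ depends only on $K$ and $s$, and one may take $C=2s$ if $K$ is infinite.
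\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:uniform} with $d=1$ and $H$ trivial or $H=\mathbb G_m$. In both cases $\F$ is generated by coordinates, so one may take $\nu=1$.
\end{proof}

The determinantal conclusions of \cite[Theorem~1.1]{Sv} have the following counterpart for non-isolated singularities. Write $I_t(A)$ for the ideal of $t\times t$ minors of $A$.

\begin{corollary}\label{cor:determinantal}
Let an $m\times n$ matrix $A$ be determined modulo $I$ for one of the four groups, and let $1\le t\le\min\{m,n\}$. Let $\q$ be a prime that contains $I_t(A)$ but not $I$. Then $I_t(A)_\q$ has height $(m-t+1)(n-t+1)$, and $(R/I_t(A))_\q$ is a Cohen--Macaulay normal domain.
\end{corollary}

\begin{proof}
The matrix $A$ is determined modulo $I$ for the left--right group, so $(T^1_A)_\q=0$ for that group. Let $\rho<t$ be the rank of $A(\q)$. Row and column operations over $R_\q$ bring $A$ to the form $\diag(1_\rho,A')$, where the entries of $A'$ lie in $\q R_\q$. By the Leibniz rule, the tangent image still fills the space of matrices over $R_\q$. Modulo $\q$, the Lie algebra contributes nothing to the lower right block. So the entries of $A'$ have linearly independent gradients at $\q$, and they are part of a regular system of parameters of $R_\q$.

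Since $I_t(A)_\q=I_{t-\rho}(A')$, the completion of $(R/I_t(A))_\q$ is a power series ring over a completed generic determinantal ring. Such rings are Cohen--Macaulay normal domains of the stated codimension \cite{BV}, and these properties descend from the completion.
\end{proof}

\end{document}
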